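\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathrm M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathsf h}
\newcommand{\sv}{\mathsf v}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\ent}{\mathsf{ent}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Ergodic averages with missing digits near $L^1$]{The endpoint ergodic theorem for integers with missing digits via entropy estimates}
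\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that ergodic averages along the integers whose base $b$ digits lie in a prescribed set $D\ni 0$ converge almost everywhere for functions in $L\log L$, and that the $L^p$ norm of their maximal operator has exact order $(p-1)^{-1}$ as $p\to1^+$. When $D/\gcd D$ tiles $\Z/b\Z$, as it does for the sums of distinct powers of $4$, convergence fails in $L^1$, and indeed in every Orlicz class of order $o(t\log t/\log\log t)$. For these digit sets, the ergodic theorem thus holds in $L(\log L)^\alpha$ precisely when $\alpha\geq 1$.

The positive results come from a localized maximal inequality, proved without interpolation by distributing the digits at random between the function and the dualizing function. The counterexample rests on a recursive inequality for an extremal problem on the integers. Both arguments also apply to the lacunary maximal operator of the associated Cantor measure.
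\end{abstract}

\maketitle

\section{Introduction and main results}

A central problem of pointwise ergodic theory is to decide, for a given sequence of integers $c_0<c_1<\cdots$, how much integrability of $f$ guarantees the almost everywhere convergence of
\begin{equation}\label{e:avg}
\M_Nf(x)=\frac1N\sum_{n=0}^{N-1}f(T^{c_n}x),\qquad x\in X.
\end{equation}
Here and below, $(X,\mu,T)$ is a \emph{system}: a $\sigma$-finite measure space with an invertible measure preserving map. When $c_n=n$, Birkhoff's theorem asks only that $f\in L^1$. When $c_n=n^2$, Bourgain \cite{B} proved that $f\in L^p$ suffices for any $p>1$, and bounded on $L^p$ the maximal operator
\[
\M_*f=\sup_{N\geq1}|\M_Nf|.
\]
Buczolich and Mauldin \cite{BM} later showed that $f\in L^1$ does not suffice for the squares, and LaVictoire \cite{LV2} extended their theorem to higher powers and to the primes.

This article concerns the behavior of \eqref{e:avg} near $L^1$ for sequences which are sparse because of their digits. Fix once and for all an integer $b\geq3$ and a set
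\[
D\subsetneq\{0,1,\dots,b-1\},\qquad 0\in D,\qquad r:=\#D\geq2,
\]
and let $0=c_0<c_1<\cdots$ be the nonnegative integers all of whose base $b$ digits belong to $D$. Then $c_n$ grows like $n^{\log b/\log r}$. We call $D$ a \emph{tile} if $\Z/b\Z$ is a disjoint union of translates of $D/\gcd D$. Examples are $D=\{0,1\}$ in any even base, the even decimal digits, and $D=\{0,\dots,r-1\}$ when $r$ divides $b$. The case $b=4$, $D=\{0,1\}$ is the Moser--de Bruijn sequence $0,1,4,5,16,17,\dots$, which has the same order of growth as the squares.

\subsection{Main results and their context}
Our principal result gives a sufficient integrability condition for all digit sets, and shows that for tiles its logarithmic exponent cannot be lowered.

\begin{theorem}\label{t:A}
Let $(X,\mu,T)$ be a system with $\mu(X)=1$.
\begin{itemize}
\item[(i)] The averages \eqref{e:avg} converge almost everywhere whenever $f\in L\log L(X)$.
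\item[(ii)] Suppose that $D$ is a tile, $(X,\mu)$ is a standard probability space and $T$ is aperiodic. For every Young function with
\begin{equation}\label{e:Phi}
\Phi(t)=o\left(\frac{t\log t}{\log\log t}\right),\qquad t\to\infty,
\end{equation}
there is $f\geq0$ with $\int\Phi(f)\dd\mu<\infty$ and $\limsup_N\M_Nf=\infty$ almost everywhere.
\end{itemize}
In particular, when $D$ is a tile, the pointwise ergodic theorem along $(c_n)$ fails in $L^1$, and holds in $L(\log L)^\alpha$ if and only if $\alpha\geq1$.
\end{theorem}

Each half of Theorem \ref{t:A} derives from a quantitative statement. The first is a localized bound for the maximal operator.

\begin{theorem}\label{t:B}
For every system, every measurable $f$ and every set $E$ of finite measure,
\begin{equation}\label{e:main}
\int_E\M_*f\dd\mu\leq C\lambda\mu(E)+C\int_X|f|\log\left(\e+\frac{|f|}{\lambda}\right)\dd\mu,\qquad\lambda>0.
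\end{equation}
\end{theorem}

The full range of $L^p$ estimates follows, with the correct rate of blow-up.

\begin{corollary}\label{c:Lp}
For every system,
\[
\|\M_*f\|_p\leq\frac{C}{p-1}\|f\|_p,\qquad 1<p\leq2.
\]
The order $(p-1)^{-1}$ is attained by the shift on $\Z$.
\end{corollary}

\begin{proof}
Apply \eqref{e:main} to $f\one_{\{|f|>\lambda\}}$, bound the maximal function of the remainder by $\lambda$, and take the supremum over $E$. This gives
\[
\int\big(\M_*f-(C+1)\lambda\big)_+\dd\mu\leq C\int_{\{|f|>\lambda\}}|f|\log\left(\e+\frac{|f|}\lambda\right)\dd\mu .
\]
Integrating against $\lambda^{p-2}\dd\lambda$, we find
\[
\frac{(C+1)^{1-p}}{p(p-1)}\|\M_*f\|_p^p\leq C\|f\|_p^p\int_0^1s^{p-2}\log\left(\e+\frac1s\right)\dd s\lesssim\frac{\|f\|_p^p}{(p-1)^2},
\]
which implies the upper bound. On $\Z$ we have $\M_*\one_{\{0\}}(-c_n)\geq(n+1)^{-1}$, so that $\|\M_*\one_{\{0\}}\|_p\geq(p-1)^{-1/p}\gtrsim(p-1)^{-1}$.
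\end{proof}

The second quantitative statement produces bounded functions of small mean on $\Z$ whose maximal function is large everywhere. The mean of a periodic function $\varphi$ is written $\langle\varphi\rangle$.

\begin{theorem}\label{t:C}
Let $D$ be a tile and $H\geq16$. There is a periodic function $\varphi:\Z\to[0,H]$ with
\[
\langle\varphi\rangle\leq C\,\frac{\log\log H}{\log H}
\]
such that every $x\in\Z$ satisfies $\M_{r^k}\varphi(x)\geq1$ for some $k\geq0$.
\end{theorem}

For the Birkhoff averages, the weak-$L^p$ norms remain bounded as $p\to1^+$. For tiles, they are instead almost as large as the strong norms.

\begin{corollary}\label{c:weak}
If $D$ is a tile, then
\[
\frac{1}{(p-1)\log\frac{\e}{p-1}}\lesssim\big\|\M_*:\ell^p(\Z)\to\ell^{p,\infty}(\Z)\big\|\lesssim\frac1{p-1},\qquad1<p\leq2.
\]
\end{corollary}

\begin{proof}
The upper bound is in Corollary \ref{c:Lp}. Take $\varphi$ from Theorem \ref{t:C} with $H=16\e^{1/(p-1)}$. Testing on the restrictions of $\varphi$ to long intervals shows that the norm is at least $\langle\varphi^p\rangle^{-1/p}\geq(16\e\langle\varphi\rangle)^{-1/p}$. As $(p-1)^{p-1}\gtrsim1$, the lower bound follows.
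\end{proof}

\begin{remark}[Relation to earlier work]\label{r:prev}
The distribution of integers with missing digits in residue classes was studied by Erd\H os, Mauduit and S\'ark\"ozy \cite{EMS}. The closest predecessor of Theorem \ref{t:A}(i) known to us is the work of Brokering Pinilla, Iosevich and Krause \cite{BIK}, where almost everywhere convergence along these sequences is obtained for $f\in L^p$, $2\leq p<\infty$.\footnote{This reference is quoted from memory. None of our proofs depends on it.} We know of no earlier result for these averages in the range $p<2$, positive or negative.

Sparseness alone does not rule out convergence in $L^1$. Urban and Zienkiewicz \cite{UZ} proved it along $\lfloor n^c\rfloor$ for $c>1$ close to $1$, and LaVictoire \cite{LV1} along random sequences growing like $n^c$, $c<2$; see Burstein, Catani and Krause \cite{BCK} for recent work on the random case. Sequences designed to be good in one Lebesgue space and bad in a larger one go back to Bellow \cite{Be}. In Theorem \ref{t:A} the sequence is given in advance, and the threshold is located up to a double logarithm.
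\end{remark}

\begin{remark}[What is left open]
We do not close the gap of order $\log\log t$ between the two parts of Theorem \ref{t:A}. We also do not decide whether convergence holds in $L^1$ when $D$ is not a tile, for instance when $b=3$ and $D=\{0,2\}$. Theorem \ref{t:A}(i), Theorem \ref{t:B} and Corollary \ref{c:Lp} carry no such restriction.
\end{remark}

\subsection{Methods, plan of the article and a further result}
Section \ref{s:prod} writes $\M_{r^k}$ as a product $P_0\cdots P_{k-1}$ of commuting Markov operators, one for each digit. The symbol of this product does not decay along the $b$-adic rationals as their denominators grow, so the usual summation over major arcs is unavailable. Rota's theorem \cite{R} would give an $L\log L$ bound for the products of the operators $P_jP_j^*$, but the $P_j$ themselves are not of this form.

Our substitute for the missing factorization is to toss a coin for each digit, and let either $P_j$ act on $f$ or $P_j^*$ act on the dualizing function. The factors of the first kind dissipate entropy, and those of the second kind dissipate variance. Since each coin is independent of the earlier ones, both dissipations are available, on average, at every digit. The estimates for one digit are in Section \ref{s:digit}. They are assembled in Section \ref{s:B} by a telescoping argument in the tradition of the Bellman function method \cite{NT}.

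Theorem \ref{t:C} is proved in Section \ref{s:C}. The underlying mechanism is due to Buczolich and Mauldin \cite{BM}, see also \cite{LV2}: mass which has served at small scales off a periodic set leaks into that set at larger scales, where it serves again. What we add is a periodic set, built from the tiling, on which a given configuration is reproduced with relative error $\eps$ while its height grows only by a power of $1/\eps$, together with a recursion that keeps track of this cost. Section \ref{s:A} deduces Theorem \ref{t:A}.

The same product structure is present on the real line. Let $\sigma$ be the Cantor measure associated to $D$, that is, the law of $\sum_{j\geq1}d_jb^{-j}$ with $d_j$ independent and uniform in $D$, and set
\[
S_kf(x)=\int f(x+b^{-k}y)\dd\sigma(y),\qquad S_*f=\sup_{k\in\Z}|S_kf|.
\]
Lacunary maximal operators are bounded on $L^p$, $p>1$, when the measure has power Fourier decay \cite{DR}, and they obey a weak $L\log\log L$ estimate for measures on curved hypersurfaces \cite{STW}; see \cite{SW} for a survey of the endpoint problems. The Fourier transform of $\sigma$ does not tend to zero, and the next theorem, proved in Section \ref{s:D}, shows that the endpoint behavior can then be different.

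\begin{theorem}\label{t:D}
The inequality \eqref{e:main} and the upper bound of Corollary \ref{c:Lp} hold for $S_*$ on $\R$, and $S_kf\to f$ almost everywhere as $k\to\infty$ whenever $f$ is locally in $L\log L$. If $D$ is a tile, then $S_*$ is not of weak type $(1,1)$. Moreover, for each Young function obeying \eqref{e:Phi} there is then a compactly supported $f\geq0$ with $\int\Phi(f)<\infty$ and $\limsup_{k\to\infty}S_kf=\infty$ almost everywhere on $[0,1]$.
\end{theorem}

\subsection*{Recurring notation}
For a finite set $S\subset\Z$ we write
\[
S_0=\{0\},\qquad S_k=S+bS+\dots+b^{k-1}S,\quad k\geq1;
\]
this is only used with $S=D,D',\Sigma$. On a given system,
\[
U^nf=f\circ T^n,\qquad\Delta_n=U^n-\mathrm{Id},\qquad n\in\Z,
\]
and unmarked integrals are taken with respect to $\mu$. The integers carry the counting measure and the shift $Tx=x+1$. A Young function is a nonzero convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. The constants denoted by $C$, and those hidden in $\lesssim$ and $\gtrsim$, depend on $b$ only.

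\section{Product structure of the averages}\label{s:prod}

Dividing $D$ by $g=\gcd D$ divides each $c_n$ by $g$. This amounts to replacing $T$ by $T^g$, which preserves aperiodicity, and to dilating $\sigma$. In Theorem \ref{t:C}, one returns to the original digits by passing from $\varphi$ to $\varphi(\lfloor\cdot/g\rfloor)$. We therefore assume from now on that
\begin{equation}\label{e:gcd}
\gcd D=1.
\end{equation}

\subsection{Factorization}
The integer $c_n$ is obtained by writing $n$ in base $r$, replacing the digits $0,\dots,r-1$ by the elements of $D$ in increasing order, and reading the result in base $b$. Hence $c_{nr^k+j}=b^kc_n+c_j$ for $0\leq j<r^k$. Setting
\[
P_k=\frac1r\sum_{d\in D}U^{db^k},\qquad P_k^*=\frac1r\sum_{d\in D}U^{-db^k},\qquad A_k=P_0\cdots P_{k-1}=\frac{1}{r^k}\sum_{\xi\in D_k}U^\xi,
\]
we obtain
\begin{equation}\label{e:fact}
\M_{r^k}=A_k,\qquad\M_{Nr^k}=\M_N^{(k)}A_k,
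\end{equation}
where $\M_N^{(k)}$ denotes the average \eqref{e:avg} in the system $(X,\mu,T^{b^k})$. Comparing $N$ with the next power of $r$ also gives
\begin{equation}\label{e:lac}
\M_*f\leq r\sup_{k\geq0}A_k|f|.
\end{equation}

\subsection{The symbol}
The Fourier multiplier of $A_k$ is
\[
\alpha_k(\theta)=\prod_{j=0}^{k-1}\alpha_1(b^j\theta),\qquad\alpha_1(\theta)=\frac1r\sum_{d\in D}\e^{2\pi id\theta}.
\]
The only property of it that we need is
\begin{equation}\label{e:symbol}
b^j\theta\notin\Z\ \text{ for all }j\geq0\quad\implies\quad\lim_{k\to\infty}\alpha_k(\theta)=0.
\end{equation}
Indeed, a distance to $\Z$ smaller than $1/(2b)$ gets multiplied by $b$ in the passage from $b^j\theta$ to $b^{j+1}\theta$. Thus $\mathrm{dist}(b^j\theta,\Z)\geq1/(2b)$ for infinitely many $j$. At such points $|\alpha_1|$ is bounded away from $1$, by \eqref{e:gcd} and $0\in D$.

\section{Entropy and variance estimates for a single digit}\label{s:digit}

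In this section $k\geq0$ is fixed, and $G\geq0$, $0\leq V\leq1$ are bounded functions vanishing off a set of finite measure. We write $g=\sqrt{1+G}$ and define
\begin{gather*}
\ent(G)=\int(1+G)\log(1+G),\qquad\sh_k(G)=\|\Delta_{b^k}g\|_2,\\
\sv_k(G,V)=\left(\int(1+G)\big[P_k^*(V^2)-(P_k^*V)^2\big]\right)^{\frac12}.
\end{gather*}
For $\phi\in L^2$, the map $n\mapsto\|\Delta_n\phi\|_2$ is even and subadditive. By \eqref{e:gcd}, $1$ is an integer combination of elements of $D$, and therefore
\begin{equation}\label{e:bezout}
\|\Delta_{jb^k}\phi\|_2\leq b\|\Delta_{b^k}\phi\|_2\lesssim\max_{d\in D}\|\Delta_{db^k}\phi\|_2,\qquad|j|\leq b.
\end{equation}
This applies in particular to $\phi=g-1$. Our first lemma shows that $\sh_k$ is paid for by the loss of entropy under $P_k$.

\begin{lemma}\label{l:ent}
$\sh_k(G)^2\lesssim\ent(G)-\ent(P_kG)$.
\end{lemma}

\begin{proof}
Let $x_d=U^{db^k}(1+G)$ for $d\in D$, and let $y=1+P_kG$ be their average. The inequality $\log s\leq s-1$ at $s=\sqrt{y/x_d}$ gives, pointwise on $X$,
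\[
\frac1r\sum_{d\in D}x_d\log x_d-y\log y=\frac1r\sum_{d\in D}\Big(x_d\log\frac{x_d}y-x_d+y\Big)\geq\frac1r\sum_{d\in D}\big(\sqrt{x_d}-\sqrt y\big)^2.
\]
For each $d\in D$, the right side is at least $(\sqrt{x_d}-\sqrt{x_0})^2/(2r)=(\Delta_{db^k}g)^2/(2r)$. Integrate and use \eqref{e:bezout}.
\end{proof}

The second lemma covers all the error terms of Section \ref{s:B}.

\begin{lemma}\label{l:bil}
Let $|i|,|j|\leq b$, and let $0\leq W\leq1$ be integrable. With $\sh=\sh_k(G)$ and $\sv=\sv_k(G,V)$,
\begin{align}
\int|\Delta_{ib^k}G|\,W&\lesssim\sh\big(\sh+\|gW\|_2\big),\label{e:bil1}\\
\int|\Delta_{ib^k}G|\,|\Delta_{jb^k}V|&\lesssim\sh(\sh+\sv).\label{e:bil2}
\end{align}
\end{lemma}

\begin{proof}
Since $\Delta_nG=2g\Delta_ng+(\Delta_ng)^2$, the Cauchy--Schwarz inequality and \eqref{e:bezout} give \eqref{e:bil1}. To deduce \eqref{e:bil2}, it suffices to show that $\|g\Delta_{jb^k}V\|_2\lesssim\sh+\sv$. The identity
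\[
P_k^*(V^2)-(P_k^*V)^2=\frac1{2r^2}\sum_{d,d'\in D}\big(U^{-db^k}V-U^{-d'b^k}V\big)^2
\]
and $0\in D$ yield $\|g\Delta_{-db^k}V\|_2\leq r\sv$ for all $d\in D$. On the other hand, from $\Delta_n(gV)=g\Delta_nV+(U^nV)\Delta_ng$ we get
\[
\big|\,\|\Delta_{jb^k}(gV)\|_2-\|g\Delta_{jb^k}V\|_2\,\big|\leq b\sh,\qquad|j|\leq b.
\]
The claim now follows from \eqref{e:bezout} with $\phi=gV$.
\end{proof}

\section{Localized maximal estimates near $L^1$}\label{s:B}

This section contains the proof of Theorem \ref{t:B}. By homogeneity, \eqref{e:lac} and monotone convergence, we may take $\lambda=1$, assume that $f\geq0$ is bounded and vanishes off a set of finite measure, and replace $\M_*f$ by $\max_{0\leq k\leq n}A_kf$. Splitting $E$ according to the index where the maximum is attained, we are left with showing that
\begin{equation}\label{e:lin}
\sum_{k=0}^n\sa_k^2\lesssim\mu(E)+\int f\log(\e+f),\qquad\sa_k:=\left(\int_{E_k}(1+A_kf)\right)^{\frac12},
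\end{equation}
uniformly in $n$ and in the partition $E=E_0\sqcup\dots\sqcup E_n$.

\subsection{Random splitting of the digits}
Let $\eps_0,\dots,\eps_n$ be independent and uniformly distributed in $\{0,1\}$, with expectation $\E$. For $0\leq k\leq n+1$ define
\begin{gather*}
G_k=\Big(\prod_{j<k}P_j^{\eps_j}\Big)f,\qquad Q_k=\prod_{j<k}(P_j^*)^{1-\eps_j},\\
W_k=Q_k\one_{E_k},\qquad V_k=Q_k\one_{E_{k+1}\cup\dots\cup E_n},
\end{gather*}
with $V_n=V_{n+1}=W_{n+1}=0$. These functions depend on $\eps_0,\dots,\eps_{k-1}$ only. They are nonnegative, $V_k+W_k\leq1$, and
\begin{equation}\label{e:step}
\big(G_{k+1},\,V_{k+1}+W_{k+1}\big)=\begin{cases}(P_kG_k,\,V_k)&\text{if }\eps_k=1,\\(G_k,\,P_k^*V_k)&\text{if }\eps_k=0.\end{cases}
\end{equation}
As the $P_j$ commute, for every outcome of the coins we have
\begin{equation}\label{e:ak}
\int(1+G_k)W_k=\sa_k^2.
\end{equation}
We abbreviate
\[
\sh_k=\sh_k(G_k),\qquad\sv_k=\sv_k(G_k,V_k),\qquad\se_k=\sh_k(\sh_k+\sv_k+\sa_k),
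\]
and, with $\psi(t)=t+t^2$, introduce the quantities
\[
B_k=\int(1+G_k)\,\psi(V_k+W_k),\qquad R_k=\int(P_kG_k-G_k)\,\psi(V_k).
\]
The estimate \eqref{e:lin} results from the next two lemmata, both valid for every outcome of the coins.

\begin{lemma}\label{l:tele}
$\sa_k^2+(1-\eps_k)\sv_k^2\leq B_k-B_{k+1}+R_k$ for $0\leq k\leq n$.
\end{lemma}

\begin{lemma}\label{l:drift}
$\displaystyle\sum_{k=0}^n|R_k|\lesssim\sum_{k=0}^n\se_k$.
\end{lemma}

We first explain how they combine, and prove them in Subsections \ref{ss:tele} and \ref{ss:drift}.

\subsection{Main line of proof of Theorem \ref{t:B}}
The coin $\eps_k$ is independent of $\sh_k$. Hence Lemma \ref{l:ent} and \eqref{e:step} give
\begin{equation}\label{e:sumh}
\E\sum_{k=0}^n\sh_k^2=2\,\E\sum_{k=0}^n\eps_k\sh_k^2\lesssim\E\sum_{k=0}^n\big[\ent(G_k)-\ent(G_{k+1})\big]\leq\ent(f).
\end{equation}
It is also independent of $\sv_k$. Summing Lemma \ref{l:tele} over $k$, taking expectations and applying Lemma \ref{l:drift}, we obtain
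\[
\sum_{k=0}^n\sa_k^2+\frac12\,\E\sum_{k=0}^n\sv_k^2\leq B_0+C\,\E\sum_{k=0}^n\sh_k(\sh_k+\sv_k+\sa_k).
\]
Since $C\sh_k(\sv_k+\sa_k)\leq C^2\sh_k^2+\frac12\sv_k^2+\frac12\sa_k^2$ and all terms are finite, the contributions of $\sv_k$ and $\sa_k$ may be absorbed on the left. By \eqref{e:sumh},
\[
\sum_{k=0}^n\sa_k^2\lesssim B_0+\ent(f)=2\int_E(1+f)+\int(1+f)\log(1+f).
\]
This implies \eqref{e:lin}, because $(1+t)\log(1+t)\leq2t\log(\e+t)$ for $t\geq0$.

\subsection{Proof of Lemma \ref{l:tele}}\label{ss:tele}
From $\psi(v+w)\geq\psi(v)+w$ and \eqref{e:ak},
\[
B_k\geq\sa_k^2+\int(1+G_k)\psi(V_k).
\]
It is thus enough to check that
\begin{equation}\label{e:Bnext}
B_{k+1}=\int(1+P_kG_k)\psi(V_k)-(1-\eps_k)\sv_k^2.
\end{equation}
If $\eps_k=1$, this is immediate from \eqref{e:step}. If $\eps_k=0$, integrate the identity
\[
\psi(P_k^*V_k)=P_k^*[\psi(V_k)]-\big[P_k^*(V_k^2)-(P_k^*V_k)^2\big]
\]
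against $1+G_k$, and move $P_k^*$ to the other side in the first term. \qed

\subsection{Proof of Lemma \ref{l:drift}}\label{ss:drift}
The digits have nonzero mean, so $R_k$ contains a first order difference, which Lemma \ref{l:bil} does not control. We isolate this term and compare it with its counterpart at the next digit. Set
\[
J_k(i)=\int(\Delta_{ib^k}G_k)\,\psi(V_k),\qquad J_k=J_k(1).
\]
Because $\Delta_{u+v}-\Delta_u-\Delta_v=\Delta_u\Delta_v$, we have
\[
J_k(i+1)-J_k(i)-J_k=\int(\Delta_{ib^k}G_k)\,\Delta_{-b^k}[\psi(V_k)].
\]
As $\psi$ is $3$-Lipschitz on $[0,1]$, it follows from \eqref{e:bil2} that
\begin{equation}\label{e:add}
|J_k(i)-iJ_k|\lesssim\se_k,\qquad0\leq i\leq b.
\end{equation}
Now $R_k=\frac1r\sum_{d\in D}J_k(d)$, so $|R_k|\leq b|J_k|+C\se_k$, and it remains to bound $\sum_k|J_k|$.

For $k<n$, consider the intermediate quantity
\[
I_k=\int(\Delta_{b^{k+1}}G_{k+1})\,\psi(V_{k+1}+W_{k+1}).
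\]
By \eqref{e:bil1}, \eqref{e:ak} and $W_{k+1}^2\leq W_{k+1}$,
\begin{equation}\label{e:I1}
|I_k-J_{k+1}|\leq3\int|\Delta_{b^{k+1}}G_{k+1}|\,W_{k+1}\lesssim\se_{k+1}.
\end{equation}
On the other hand, \eqref{e:step} shows that $I_k=\int(\Delta_{b^{k+1}}G_k)\,Y$, where $Y=P_k^*[\psi(V_k)]$ if $\eps_k=1$ and $Y=\psi(P_k^*V_k)$ if $\eps_k=0$. In either case
\[
|Y-\psi(V_k)|\leq\frac3r\sum_{d\in D}|\Delta_{-db^k}V_k|,
\]
and \eqref{e:bil2} with $i=b$ gives $|I_k-J_k(b)|\lesssim\se_k$. Together with \eqref{e:add} and \eqref{e:I1}, this leads to
\[
b|J_k|\leq|J_{k+1}|+C(\se_k+\se_{k+1}),\qquad0\leq k<n.
\]
Since $J_n=0$, summation over $k$ yields $(b-1)\sum_k|J_k|\lesssim\sum_k\se_k$. This proves the lemma, and with it Theorem \ref{t:B}. \qed

\section{Proof of Theorem \ref{t:C}}\label{s:C}

Throughout this section we work on $\Z$, and $D$ is a tile. Say that a periodic function $f:\Z\to[0,\infty)$ is \emph{covering} if for each $x\in\Z$ there is $k\geq0$ with $A_kf(x)\geq1$. By periodicity, one can always take $k\leq K$ for some $K$ independent of $x$; any such $K$ is called a \emph{depth} of $f$. Theorem \ref{t:C} is an upper bound for the nonincreasing function
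\[
m(H)=\inf\big\{\langle f\rangle:f\text{ covering},\ f\leq H\big\},\qquad H\geq1.
\]
The constant function $1$ shows that $m(1)\leq1$. We set $\kappa=1-b^{-2}$.

\begin{proposition}\label{p:rec}
For all $H\geq1$ and all integers $t\geq1$,
\[
m(r^{2t}H)\leq\frac{4m(H)}{4+m(H)}+9\kappa^t.
\]
\end{proposition}

The theorem follows by iteration. For $n\geq0$, let $t_n$ be the least positive integer with
\[
9\kappa^{t_n}\leq\frac{8}{n+9}-\frac8{n+10},
\]
and set $H_0=1$, $H_{n+1}=r^{2t_n}H_n$. Proposition \ref{p:rec} and induction give $m(H_n)\leq8/(n+8)$. If $H\geq16$ and $H_n\leq H<H_{n+1}$, then $\log H\lesssim(n+1)\log(n+3)$, because $t_n\lesssim\log(n+3)$. Therefore
\[
m(H)\leq\frac8{n+8}\lesssim\frac{\log\log H}{\log H},
\]
as required. The rest of the section is devoted to Proposition \ref{p:rec}.

\subsection{A pattern adapted to the tiling}
Choose $D'\subset\{0,\dots,b-1\}$ with $0\in D'$ so that the sums $d+d'$, $(d,d')\in D\times D'$, represent each residue modulo $b$ exactly once, and let
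\[
\Sigma=D+D'\subset[0,2b-2].
\]
Then $\Sigma_k=D_k+D_k'$ is a complete residue system modulo $b^k$, with unique representations. Fix $t\geq1$, and put
\begin{equation}\label{e:Gamma}
B=b^{2t},\qquad\Gamma=D_{2t}+D'_t=\Sigma_t+b^tD_t\subset\Sigma_{2t}.
\end{equation}
The next lemma says that $\Gamma$ is nearly invariant under a unit shift, while a typical shift by an element of $D_{2t}$ moves it off itself.

\begin{lemma}\label{l:pattern}
There is $\Gamma^\circ\subset\Gamma$ with $\#(\Gamma\setminus\Gamma^\circ)\leq9\kappa^t\#\Gamma$ such that every $s\in\Gamma^\circ$ has the following properties:
\begin{itemize}
\item[(i)] $s-1\in\Gamma$;
\item[(ii)] for at least half of the $\xi\in D_{2t}$, neither $s-\xi$ nor $s-\xi-1$ lies in $\Gamma+B\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (i), and first observe that $\Sigma$ contains two consecutive integers. For $0\leq i<b$, the element of $\Sigma$ congruent to $i$ is $i+b\delta_i$, where $\delta_i\in\{0,1\}$ and $\delta_0=\delta_{b-1}=0$. If no two elements were consecutive, the $\delta_i$ would alternate. Then $b$ would be odd and all elements of $\Sigma\supset D$ would be even, contrary to \eqref{e:gcd}.

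Fix a sign. For $u\in\Sigma$ write $u\pm1=u'+bc$ with $u'\in\Sigma$. Then $c\in\{-1,0,1\}$, and $c=0$ for at least one $u$. If $s=u+bs'$ with $s'\in\Sigma_{t-1}$, then $s\pm1\notin\Sigma_t$ forces $c\neq0$ and $s'+c\notin\Sigma_{t-1}$. By induction on $t$, for either sign at most $(b-1)^t$ elements $s\in\Sigma_t$ have $s\pm1\notin\Sigma_t$. In view of \eqref{e:Gamma}, property (i) fails for a proportion at most $(1-1/b)^t\leq\kappa^t$ of $\Gamma$.

We turn to (ii). In $\Z/b\Z$ the inclusion $D\subset D-D$ is strict. Otherwise $D$ would be a subgroup, hence the whole group by \eqref{e:gcd}. Consequently no translate of $D-D$ is contained in $D$. Let now $\eta,\eta'$ be independent and uniform in $D_t$, let $j\in\Z$, and compute the digits of $\eta-\eta'+j$ modulo $b^t$ starting from the lowest. Whatever the incoming carry, each digit lies outside $D$ with conditional probability at least $r^{-2}$. Thus
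\begin{equation}\label{e:energy}
\mathbb P\big(\eta-\eta'+j\in D_t+b^t\Z\big)\leq\kappa^t.
\end{equation}
Take $s=u+b^t\eta\in\Gamma$ and $\xi=\xi'+b^t\eta'\in D_{2t}$ independently and uniformly, where $u\in\Sigma_t$ and $\xi'\in D_t$. Suppose that $s-\xi-c\equiv u''+b^t\eta''\pmod B$ for some $c\in\{0,1\}$, $u''\in\Sigma_t$ and $\eta''\in D_t$. Since $\Sigma_t\subset[0,2b^t-2]$, we must have $u-\xi'-c-u''=jb^t$ with $j\in\{-2,-1,0,1\}$, and then $\eta-\eta'+j\in D_t+b^t\Z$. By \eqref{e:energy}, this event has probability at most $4\kappa^t$. Markov's inequality shows that (ii) fails for a proportion at most $8\kappa^t$ of $\Gamma$.
\end{proof}

\subsection{Superposition of two covering functions}
Let $f\leq H$ and $F\leq r^{2t}H$ be covering functions, with $\langle F\rangle\leq2$, and let $K$ be a depth of $F$.

At the price of an arbitrarily small change in $\langle F\rangle$, we may assume that $F$ has a period $q$ coprime to $b$. Indeed, for large $q$ coprime to $b$, the $q$-periodic function equal to $F$ on $[0,q-b^K)$ and to $\max\{F,1\}$ on $[q-b^K,q)$ is again covering with depth $K$. Applying \eqref{e:symbol} to the nonzero frequencies of $F$, we then see that $A_LF\to\langle F\rangle>0$ uniformly. Take any $L\geq K$ so large that
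\begin{equation}\label{e:equi}
A_LF\geq\tfrac12\langle F\rangle\quad\text{on }\Z.
\end{equation}

Write $y(x)=\lfloor x/b^L\rfloor$ and define the periodic sets
\begin{gather*}
\Psi=\{x:y(x)\in B\Z-\Gamma\},\qquad\Psi^\circ=\{x:y(x)\in B\Z-\Gamma^\circ\},\\
Z=(\Psi\setminus\Psi^\circ)\cup\{x:y(x+b^K)\neq y(x)\}.
\end{gather*}
The set $\Psi$ has density $\gamma=\#\Gamma/B$, and $Z$ has density at most $9\gamma\kappa^t+b^{K-L}$. Next, transplant $f$ to the higher digits by setting
\[
f^\sharp(x)=\begin{cases}r^{2t}f(z)&\text{if }y(x)\in Bz-D_t'\text{ for some }z\in\Z,\\0&\text{otherwise.}\end{cases}
\]
The elements of $D_t'$ are distinct modulo $B$, so $f^\sharp$ is well defined. It is supported in $\Psi$, and $\langle f^\sharp\rangle=\gamma\langle f\rangle$ because $\#\Gamma=r^{2t}\#D_t'$. Finally, let
\[
\beta=\tfrac14\langle F\rangle,\qquad\varphi=\max\big\{F\one_{\Z\setminus\Psi}+(1-\beta)f^\sharp,\ \one_Z\big\}.
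\]

\begin{lemma}\label{l:cover}
The function $\varphi$ is covering, and $\varphi\leq r^{2t}H$.
\end{lemma}

\begin{proof}
Periodicity is clear, and the upper bound holds because the two summands have disjoint supports. If $x\in Z$, then $A_0\varphi(x)\geq1$. If $x\notin\Psi\cup Z$, then $y$ is constant on $x+D_K$, so this set misses $\Psi$. Hence $A_k\varphi(x)\geq A_kF(x)\geq1$ for some $k\leq K$.

It remains to treat $x\in\Psi^\circ$. Write $y(x)=Bz-s$ with $s\in\Gamma^\circ$, pick $k$ with $A_kf(z)\geq1$, and set $\ell=L+2t+k$. The elements of $D_\ell$ are the integers
\[
\xi=\xi_0+b^L\xi_1+b^LB\xi_2,\qquad(\xi_0,\xi_1,\xi_2)\in D_L\times D_{2t}\times D_k,
\]
and
\begin{equation}\label{e:carry}
y(x+\xi)=B(z+\xi_2)-(s-c-\xi_1),
\end{equation}
where the carry $c\in\{0,1\}$ depends on $x$ and $\xi_0$ only.

By Lemma \ref{l:pattern}(i), $s-c\in\Gamma=D_{2t}+D_t'$. So for each $\xi_0$ there is a value of $\xi_1$ with $s-c-\xi_1\in D_t'$, and for this value $f^\sharp(x+\xi)=r^{2t}f(z+\xi_2)$ for all $\xi_2$. Averaging, we get
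\[
A_\ell f^\sharp(x)\geq A_kf(z)\geq1.
\]
By Lemma \ref{l:pattern}(ii) and \eqref{e:carry}, for at least half of the $\xi_1$ we have $x+\xi\notin\Psi$ for all $\xi_0$ and $\xi_2$. Averaging first in $\xi_0$ and using \eqref{e:equi}, we get
\[
A_\ell\big(F\one_{\Z\setminus\Psi}\big)(x)\geq\beta.
\]
The last two displays imply $A_\ell\varphi(x)\geq1$.
\end{proof}

\subsection{Conclusion of the proof}
The periods of $F$ and $\Psi$ are coprime, so $\langle F\one_{\Z\setminus\Psi}\rangle=(1-\gamma)\langle F\rangle$. With $m'=m(r^{2t}H)$, Lemma \ref{l:cover} gives
\[
m'\leq\langle\varphi\rangle\leq(1-\gamma)\langle F\rangle+\gamma\big(1-\tfrac14\langle F\rangle\big)\langle f\rangle+9\gamma\kappa^t+b^{K-L}.
\]
Let $L\to\infty$, and then let $\langle F\rangle\to m'$ and $\langle f\rangle\to m(H)$. The number $\gamma>0$ is not affected by these limits. Subtracting $(1-\gamma)m'$ and dividing by $\gamma$, we arrive at
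\[
m'\leq\big(1-\tfrac14m'\big)m(H)+9\kappa^t.
\]
Solving for $m'$ proves Proposition \ref{p:rec}. \qed

\section{Proof of Theorem \ref{t:A}}\label{s:A}

\subsection{Convergence in $L\log L$}
Assume first that $f$ is bounded. Let $\Pi_k$ be the orthogonal projection onto the $T^{b^k}$-invariant functions, and set $f_k=A_kf-\Pi_kA_kf$. If $\nu$ denotes the spectral measure of $f$, then \eqref{e:symbol} and dominated convergence give
\[
\|f_k\|_2^2=\int_{\{\theta\in\R/\Z:\,b^k\theta\neq0\}}|\alpha_k(\theta)|^2\dd\nu(\theta)\longrightarrow0,\qquad k\to\infty.
\]
For fixed $k$, rounding $N$ to a multiple of $r^k$ changes $\M_Nf$ by $O(r^k\|f\|_\infty/N)$. It thus follows from \eqref{e:fact} that, almost everywhere,
\[
\limsup_{N,N'\to\infty}|\M_Nf-\M_{N'}f|\leq2\limsup_{N\to\infty}|\M_Nf-\Pi_kA_kf|\leq2\sup_{N\geq1}\big|\M_N^{(k)}f_k\big|.
\]
The constant of Corollary \ref{c:Lp} is the same for all systems, so the right side tends to $0$ in $L^2$ as $k\to\infty$. Hence $\M_Nf$ converges almost everywhere.

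Now let $f\in L\log L$ and $\lambda>0$. There is a bounded $f'$ such that $f''=f-f'$ satisfies $\int|f''|\log(\e+|f''|/\lambda)\leq\lambda$. By the bounded case and Theorem \ref{t:B} with $E=X$,
\[
\int\limsup_{N,N'\to\infty}|\M_Nf-\M_{N'}f|\leq2\int\M_*f''\lesssim\lambda.
\]
Letting $\lambda\to0$ proves part (i).

\subsection{Divergence}
As $\Phi(t)/t$ is nondecreasing, the function $\varphi$ of Theorem \ref{t:C} satisfies
\[
\langle\Phi(i\varphi)\rangle\leq\frac{\Phi(iH)}{H}\langle\varphi\rangle\lesssim\frac{\Phi(iH)\log\log H}{H\log H},\qquad i\geq1.
\]
For fixed $i$, this tends to $0$ as $H\to\infty$, by \eqref{e:Phi}. We may therefore select covering functions $\varphi_i$, with depths $K_i$, such that
\begin{equation}\label{e:phii}
\langle\Phi(i\varphi_i)\rangle\leq2^{-i},\qquad i\geq1.
\end{equation}
Let $N_i\geq2^ib^{K_i}$ be a period of $\varphi_i$. Rokhlin's lemma provides a set $X_i$ whose images $T^jX_i$, $0\leq j<N_i$, are disjoint and have total measure at least $1-2^{-i}$. Define $f_i=i\varphi_i(j)$ on $T^jX_i$, and $f_i=0$ elsewhere. Then $\int\Phi(f_i)\leq2^{-i}$. Also, $\sup_kA_kf_i\geq i$ on all but the top $b^{K_i}$ levels of the tower, and so off a set of measure at most $2^{1-i}$.

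The function $f=\sup_if_i$ satisfies $\int\Phi(f)\leq1$, and in particular is finite almost everywhere. Thus each $A_kf$ is finite almost everywhere, while $\sup_kA_kf=\infty$ almost everywhere. This proves part (ii). \qed

\section{Proof of Theorem \ref{t:D}}\label{s:D}

\subsection{The maximal inequality}
Let $f\geq0$ be continuous with compact support. In the system given by $Tx=x+b^{-n}$ on $\R$, and for $k\leq n$,
\[
A_{n-k}f(x)=\frac1{r^{n-k}}\sum_{d_1,\dots,d_{n-k}\in D}f\Big(x+b^{-k}\sum_{j=1}^{n-k}d_jb^{-j}\Big),
\]
which tends to $S_kf(x)$ as $n\to\infty$. Theorem \ref{t:B} and Fatou's lemma give \eqref{e:main} for $S_*f$. Since $f\mapsto\max_{|k|\leq n}|S_kf|$ is continuous on $L^1$, mollification extends the inequality to bounded $f\geq0$ of compact support, and monotone convergence to all $f$. The $L^p$ bounds follow as in Corollary \ref{c:Lp}. The convergence $S_kf\to f$ is a local statement which holds for continuous $f$, and it extends to $L\log L$ by the approximation argument of Section \ref{s:A}.

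\subsection{The counterexample}
Let $\varphi$ be covering with depth $K$. For $n\geq K$ define
\[
\varphi^{[n]}(x)=\max\big\{\varphi(\lfloor b^nx\rfloor),\,\varphi(\lfloor b^nx\rfloor-1)\big\}\,\one_{[0,2]}(x).
\]
If $y$ has law $\sigma$, then $b^ky=\xi+y'$, with $\xi$ uniform in $D_k$ and $0\leq y'\leq1$. Hence $\lfloor b^nx+b^ky\rfloor-\lfloor b^nx\rfloor-\xi\in\{0,1\}$, and
\[
\max_{0\leq k\leq K}S_{n-k}\varphi^{[n]}(x)\geq\max_{0\leq k\leq K}A_k\varphi(\lfloor b^nx\rfloor)\geq1,\qquad x\in[0,1].
\]
For large $n$ we have $\|\varphi^{[n]}\|_1\leq5\langle\varphi\rangle$, so Theorem \ref{t:C} rules out the weak type $(1,1)$.

Finally, with $\varphi_i$ as in \eqref{e:phii}, choose $n_i\geq K_i+i$ so large that $\int\Phi\big(i\varphi_i^{[n_i]}\big)\leq5\cdot2^{-i}$. Then $f=\sup_ii\varphi_i^{[n_i]}$ is supported in $[0,2]$ and satisfies $\int\Phi(f)\leq5$, while $\sup_{k\geq i}S_kf\geq i$ on $[0,1]$ for every $i$. \qed

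\end{document}
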